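\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title[Sharp mesh conditions]{Sharp mesh conditions for the regularized reconstruction of inhomogeneities from far-field data}
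\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the reconstruction of a penetrable acoustic obstacle from noisy far-field data by a Tikhonov functional restricted to finite elements. Di Donato and Rondi proved that, in dimension $N\geq3$, this functional $\Gamma$-converges if the obstacle is made of convex polyhedra and the mesh size is a power larger than $4$ of the noise level $\eps$. We prove that the obstacle can be any bounded Lipschitz open set and that the mesh size $\eps$ is enough. For $C^{1,1}$ obstacles, and for polyhedral ones of moderate contrast, $\eps^{1/2}$ is enough, and we show that the corresponding condition is sharp. For data on a band of frequencies we also prove convergence of total variation regularization in every dimension, although unique continuation is not available.
\end{abstract}

\maketitle

\section{Introduction}
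A penetrable obstacle occupying a bounded open set $\Omega\subset\R^N$, $N\geq 2$, is illuminated by a plane wave $u^i(x)=e^{\rmi kd\cdot x}$, with \emph{wavenumber} $k>0$ and \emph{direction} $d$ in the unit sphere $\SSS$. The total field $u$ satisfies
\begin{equation}\label{scatt}
\left\{\begin{array}{ll}
\dive(\sigma\nabla u)+k^2\eta u=0&\text{in }\R^N\\
u=u^i+u^s&\text{in }\R^N\\
\displaystyle\lim_{r\to+\infty}r^{\frac{N-1}{2}}(\partial_ru^s-\rmi ku^s)=0& r=|x|.
\end{array}\right.
\end{equation}
The medium is described by the pair $q=(\sigma,\eta)$, where $\sigma$ is a symmetric matrix and $\eta$ is a scalar. Both obey known positive upper and lower bounds, and $q=(\II,1)$ outside $\Omega$. The inverse problem asks for an unknown pair $q_0$, given $n$ values of the \emph{far-field pattern} $u_\infty(q_0;k,d;\hat x)$ of $u^s$, each known up to an error $\eps$. See \cite{CK} for the background.

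Di Donato and Rondi \cite{DR} analyzed the discrete problem
\begin{equation}\label{minintro}
\min\Big\{\sum_{i=1}^n|u_\infty(q;k,d_i;\hat x_i)-\ff^\eps_{meas}(i)|^2+aR(q):\ q\in Y^h\Big\}.
\end{equation}
Here $q$ is subject to the known bounds and $Y^h$ is a space of piecewise linear finite elements of \emph{mesh size} $h$. The penalty $R$ is the total variation of $\eta$ plus a seminorm of $\sigma$, namely the $W^{1,\infty}$ one if $N\geq3$ and the total variation if $N=2$. Their main result, \cite[Theorem~4.9]{DR}, states that the rescaled functionals $\Gamma$-converge as $\eps\to0^+$, and that their minimizers approach the solutions of the inverse problem with least $R$. It requires $\Omega$ to be polyhedral, with convex components if $N\geq3$, fewer than $\eps^{-2}$ measurements, and $h=\eps^{2/\alpha}$ with $\alpha<1/2$.

We ask how coarse the mesh can be and which of these hypotheses are needed. Let $b$ be a fixed multiple of $a/n$. In Theorem~\ref{mainthm} we obtain the same conclusions for every bounded Lipschitz open set $\Omega$, with no upper bound on $n$, as soon as
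\begin{equation}\label{coupling}
b\to0\quad\text{and}\quad\frac{\eps^2+h^{2\theta}}{b}\to0\qquad\text{as }\eps\to0^+.
\end{equation}
In \cite{DR} the role of $\theta$ is played by $\alpha/2<1/4$, or by $1/2$ when $N\geq 3$ and $\eta\equiv1$. Our exponents are the following, where $p>2$ is the Meyers exponent of Subsection~\ref{regsec}. It is larger than $4$ when the contrast of $\sigma$ is below a constant depending on $N$ only.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lll}
penalty on $\sigma$&setting&$\theta$\\\hline
$W^{1,\infty}$&$\Omega$ Lipschitz&$1$\\
$W^{1,\infty}$&$\Omega$ Lipschitz and polyhedral&$\min\{2,3-4/p\}$\\
$W^{1,\infty}$&$\Omega$ of class $C^{1,1}$, or $\sigma\equiv\II$&$2$\\
$BV$&$N=2$&$1-2/p$\\
$BV$&$N\geq3$, an interval of wavenumbers&any $\theta<(1-2/p)/4$
\end{tabular}
\end{center}

There are three main consequences. First, convexity is superfluous. Without it, \cite[Remark~4.11]{DR} gives neither $\Gamma$-convergence nor minimality of the limit. Second, when $\theta=2$ one can take $h=\eps^{1/2}$, so that about $\eps^{-N/2}$ unknowns replace more than $\eps^{-4N}$. This is optimal: Theorem~\ref{sharpthm} exhibits, for every polyhedral or $C^{1,1}$ obstacle and every wavenumber, a class of media for which \eqref{coupling} with $\theta=2$ is \emph{necessary and sufficient} for $\Gamma$-convergence. Third, for multifrequency data $\sigma$ may be discontinuous inside $\Omega$ in every dimension, so that $\Omega$ can be just a box containing an obstacle of unknown shape. In \cite{DR} Lipschitz regularity is imposed for $N\geq3$ to secure unique continuation, which may fail for rougher coefficients \cite{Fil}. The comparison with \cite{DR} for $N=2$ needs a qualification, which is given in Remark~\ref{finalrem} together with the questions left open.

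The use of $\Gamma$-convergence for such problems is due to Rondi \cite{R08,R16} and was carried further by Felisi and Rondi \cite{FeR}. Section~\ref{mainsec} follows their scheme and that of \cite{DR}. It is a classical principle that the discretization error should be balanced against the regularization parameter as if it were noise \cite{NS,PRS}. The difficulty is to determine the size of this error.

The proof has two main ingredients. The first is a finite element approximation which respects the pointwise bounds, almost preserves the seminorm, and is accurate to \emph{second order in negative norms}. Mollification followed by interpolation, as in \cite{BNS,FeR,DR}, gives the first two properties. The weighted averages of \cite{Car} give the first and a version of the third, a fact exploited in optimal control in \cite{RMV}. We obtain all three by mollifying with a kernel with exponential tails, which leaves room to correct the local moments without violating the bounds. The second ingredient is a H\"older estimate for the far-field, averaged over the wavenumber, which is uniform over all measurable coefficients. It rests on a weak-$L^1$ bound for the resolvent, a device familiar for random Schr\"odinger operators \cite{AENSS}. See \cite{LSW} for resolvent bounds at most frequencies in scattering.

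Section~\ref{prelsec} fixes the notation and recalls known facts. The approximation is constructed in Section~\ref{fesec} and the far-field estimates are proved in Section~\ref{contsec}. Section~\ref{mainsec} contains the convergence theorem and the proof of its sharpness.

\section{Notation and preliminaries}\label{prelsec}
From now on $\Omega$ is a bounded open set with Lipschitz boundary, possibly disconnected. We fix balls $B'$ and $B$ centered at the origin with $\Omega\Subset B'\Subset B$, and constants $0<\lambda_0\leq1\leq\lambda_1$ and $0<\delta_0\leq1\leq\delta_1$. The compact convex set of symmetric matrices with eigenvalues in $[\lambda_0,\lambda_1]$ is called $\mathcal M(\lambda_0,\lambda_1)$.

Let $X$ be the space of pairs $q=(\sigma,\eta)$ with entries in $L^1(\Omega)$, with the $L^1$ norm. Let $\tilde X$ be the set of those with values in $\mathcal M(\lambda_0,\lambda_1)\times[\delta_0,\delta_1]$. In \eqref{scatt} they are extended by $(\II,1)$.

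The seminorms are those of \cite{DR}. Thus $|f|_{W^{1,\infty}(\Omega)}$ is the essential supremum of the operator norm of $\nabla f$, the target space being Euclidean. For scalar $f$ we set $|f|_{BV(\Omega)}=|Df|(\Omega)$. For matrix-valued $f$ we take the Euclidean or the operator norm of the matrix $[\,|f_{ij}|_{BV(\Omega)}]$, which is monotone in its entries.

The letters $C$ and $c$ denote positive constants. They may depend on the fixed data and on the function being approximated, but not on $h$, $\eps$ or the directions. They are uniform for $k$ in the set $I_w$ introduced below.

\subsection{Lipschitz open sets}
We use the following standard facts, see \cite{AFP,Ste}. Functions in $W^{j,1}(\Omega)$ extend boundedly to $W^{j,1}(\R^N)$, and extension by zero is bounded from $W^{1,1}(\Omega)$ to $BV(\R^N)$. A bounded $f\in BV(\Omega)$ has a bounded extension $\tilde f\in BV(\R^N)$ with $|D\tilde f|(\partial\Omega)=0$. A function in $W^{1,\infty}(\Omega)$ with values in a closed convex set has a Lipschitz extension to $\R^N$ with values in the same set. For $x\in\overline\Omega$ and $0<r\leq1$, the set $\Omega\cap B_r(x)$ contains a ball of radius $cr$. With $d_\partial=\dist(\cdot,\partial\Omega)$,
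\begin{equation}\label{layer}
\int_{\{d_\partial<r\}}|H|\leq Cr\|H\|_{W^{1,1}(\R^N)}\quad\text{for any }r>0.
\end{equation}
Finally, there exist $V\in C_0^\infty(\R^N,\R^N)$ and $c_0,t_0>0$ such that
\begin{equation}\label{inward}
B_{c_0t}(x+tV(x))\subset\Omega\quad\text{for any }x\in\overline\Omega,\ 0<t\leq t_0.
\end{equation}
Indeed a constant field works in each chart. These fields can be glued by a partition of unity, because the displacement can be performed one chart at a time. The use of \eqref{inward} for mollification is taken from \cite{EG}.

\subsection{Finite element spaces}
For $0<h\leq1$, let $\mathcal T_h$ be a conforming simplicial triangulation of a set containing $\overline\Omega$. In \cite{DR} this set is $\overline\Omega$ itself. We assume that each $K\in\mathcal T_h$ has diameter $h_K\leq h$ and contains a ball of diameter $h_K/s$, with $s$ fixed. The family is \emph{quasi-uniform} if also $h_K\geq ch$.

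We call $Y^h$ the space of restrictions to $\Omega$ of continuous piecewise affine functions, whatever their target space, and $\Pi_h$ the nodal interpolation. By \cite[Theorem~3.1.6]{Cia},
\begin{equation}\label{interp}
\|g-\Pi_hg\|_{L^\infty(K)}+h\|\nabla(g-\Pi_hg)\|_{L^\infty(K)}\leq Ch^2\|D^2g\|_{L^\infty(K)}.
\end{equation}

\subsection{$\Gamma$-convergence}
Functionals $F_\eps$ on $X$ \emph{$\Gamma$-converge} to $F_0$ if the following holds for every $\eps_n\to0^+$ and every $q$. We have $F_0(q)\leq\liminf_nF_{\eps_n}(q_n)$ whenever $q_n\to q$, and $F_0(q)=\lim_nF_{\eps_n}(q_n)$ for some \emph{recovery sequence} $q_n\to q$. They are \emph{equicoercive} if their infima do not change upon restriction to a fixed compact set. Under these two conditions $\inf F_\eps\to\min F_0$, and limits of almost minimizers minimize $F_0$, see \cite[Theorem~1.21]{Bra}.

\subsection{The scattering problem}
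Let $T_k:H^{1/2}(\partial B)\to H^{-1/2}(\partial B)$ be the Dirichlet-to-Neumann map for radiating solutions outside $B$. All pairings $\langle\cdot,\cdot\rangle$ are bilinear. We recall, see \cite{CK,McL}, that $T_k$ is symmetric and that for $k>0$ and $\varphi\neq0$
$$\re\langle T_k\varphi,\bar\varphi\rangle\leq0<\im\langle T_k\varphi,\bar\varphi\rangle.$$
The map $k\mapsto T_k$ is holomorphic near $(0,+\infty)$, and for $\im k>0$ it corresponds to exterior solutions in $H^1$. If $r_B$ is the radius of $B$, then $T_k$ multiplies spherical harmonics of degree $j$ by
$$-\frac{j+N-2}{r_B}+k\frac{H^{(1)}_{l-1}(kr_B)}{H^{(1)}_l(kr_B)},\qquad l=j+\frac N2-1.$$
For $N\geq3$ the quotient has modulus at most $1$, because $|H^{(1)}_l|$ increases with $|l|$. Hence $T_k$ has a negative definite norm limit $T_0$ as $k\to0^+$. We fix a compact set of wavenumbers $I_w$, contained in $(0,+\infty)$ if $N=2$ and in $[0,+\infty)$ if $N\geq3$.

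For $q\in\tilde X$, define the symmetric operator $A=A(q,k):H^1(B)\to H^1(B)'$ by
$$\langle Aw,v\rangle=\int_B(\sigma\nabla w\cdot\nabla v-k^2\eta wv)-\langle T_kw,v\rangle.$$
It is Fredholm of index zero, since
\begin{equation}\label{garding}
\re\langle Aw,\bar w\rangle\geq\lambda_0\|\nabla w\|^2_{L^2(B)}-k^2\delta_1\|w\|^2_{L^2(B)}.
\end{equation}
We call $k$ \emph{exceptional} for $q$ if $A$ is not invertible. Otherwise we set
$$\nn(q,k)=1+\|A(q,k)^{-1}\|.$$
Problem \eqref{scatt} is equivalent to $Au=\ell_d$, where $\ell_d=\partial_ru^i-T_ku^i$ on $\partial B$. We denote its solution by $u(q;d)$. The Green formula for the far-field reads
\begin{equation}\label{farfield}
u_\infty(q;k,d;\hat x)=\mathsf c_k\langle\ell_{-\hat x},A^{-1}\ell_d-u^i\rangle,\qquad
\mathsf c_k=\frac{e^{-\rmi\frac{(N-3)\pi}4}}{4\pi}\Big(\frac k{2\pi}\Big)^{\frac{N-3}2},
\end{equation}
and serves as a definition for $k=0$. Away from exceptional wavenumbers, $u_\infty$ is therefore continuous in $(k,d,\hat x)$ and analytic in $d$ and $\hat x$.

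\begin{lem}\label{exclemma}
Each $q\in\tilde X$ has finitely many exceptional wavenumbers in $I_w$. It has none if $N=2$ or if $\sigma\in W^{1,\infty}(\Omega)$.
\end{lem}
\begin{proof}
For $k=0$ the operator $A$ is coercive. Let $k>0$ and $Aw=0$. Since $\im\langle Aw,\bar w\rangle=0$, the trace of $w$ vanishes. Hence $w$, extended by zero, solves the equation in $\R^N$. If $w\neq0$, then $k^2$ is a Dirichlet eigenvalue in $B$, which proves the first claim.

Unique continuation holds for measurable $\sigma$ if $N=2$, see \cite{Ale}, and for Lipschitz $\sigma$ in any dimension, see \cite{ARRV}. In the second case it also passes through $\partial\Omega$, by the following well-known argument. If $w$ vanishes on one side near a boundary point, then near that point it solves the equation whose leading coefficient is a Lipschitz extension of $\sigma$ from the other side. So $w=0$ in both cases.
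\end{proof}

\subsection{Regularity results}\label{regsec}
By Meyers' theorem \cite{Mey} there is $p>2$, depending on $N$ and $\lambda_1/\lambda_0$ only, such that
$$\|\nabla w\|_{L^p(B_1)}\leq C\big(\|w\|_{H^1(B_2)}+\|\dive(\sigma\nabla w)\|_{L^\infty(B_2)}\big)$$
for every measurable $\sigma$ with values in $\mathcal M(\lambda_0,\lambda_1)$. One can take $p$ arbitrarily large if $\lambda_1/\lambda_0$ is close enough to $1$. We fix such a $p$, with $p\neq4$. Together with the local boundedness of solutions, this gives for $u=u(q;d)$
\begin{equation}\label{meyers}
\|u\|_{H^1(B)}+\|u\|_{L^\infty(B')}+\|\nabla u\|_{L^p(B')}\leq C\nn(q,k).
\end{equation}

If $\sigma$ is Lipschitz on each side of a $C^{1,1}$ hypersurface, then $u$ is locally $H^2$ up to it from each side, with the corresponding estimate, see \cite[Theorem~4.20]{McL}. In particular, if $r\leq1$ and $\sigma$ is Lipschitz on each side of a hyperplane $\pi$ in $B_{2r}(x)$, then by scaling
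\begin{equation}\label{H2}
\|D^2u\|_{L^2(B_r(x)\setminus\pi)}\leq C\big(r^{-1}\|\nabla u\|_{L^2(B_{2r}(x))}+\|u\|_{L^2(B_{2r}(x))}\big).
\end{equation}

\section{Finite element approximation in negative norms}\label{fesec}
Let $\xi$ be the multiple of $\exp(-\sqrt{1+|x|^2})$ with integral $1$, and let $\xi_\delta(x)=\delta^{-N}\xi(x/\delta)$. For $g\in L^\infty(\R^N)$ set
$$g_\delta=\xi_\delta*g,\qquad\omega_g(x)=\inf_{t\in\R}\int\xi_\delta(x-y)|g(y)-t|\,dy.$$
We have $|\nabla\xi|+|D^2\xi|\leq C\xi$ and $\xi(x+z)\leq e^{|z|}\xi(x)$. Therefore
\begin{equation}\label{harnack}
\delta|\nabla g_\delta|+\delta^2|D^2g_\delta|\leq C\omega_g\quad\text{and}\quad\omega_g(y)\leq e^{|x-y|/\delta}\omega_g(x).
\end{equation}
In this section $\delta=Mh\leq1$, where $M$ is a large parameter. Constants called $C$ or $c$ do not depend on $M$.

\begin{lem}\label{Slemma}
If $M$ is large enough, there is a linear map $S:L^\infty(\R^N)\to Y^h$ such that
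\begin{gather}
|Sg-g_\delta|+\delta|\nabla(Sg-g_\delta)|\leq CM^{-1}\omega_g\quad\text{a.e. in }\Omega,\label{Sa}\\
\Big|\int_\Omega(Sg-g_\delta)H\Big|\leq C\delta^j\|\omega_g\|_{L^\infty(\Omega)}\|H\|_{W^{j,1}(\Omega)},\quad j=1,2.\label{Sb}
\end{gather}
If $g$ takes values in a closed convex set and $S$ acts componentwise, then $Sg$ takes values in the same set.
\end{lem}
\begin{proof}
Let $e=g_\delta-\Pi_hg_\delta$. By \eqref{interp} and \eqref{harnack}, $|e|+\delta|\nabla e|\leq CM^{-1}\omega_g$. We correct $\Pi_hg_\delta$ so as to cancel the local moments of $e$.

Take a maximal $\delta$-separated set $\{x_i\}\subset\Omega$ and a measurable partition of $\Omega$ into sets $\Omega_i\subset B_\delta(x_i)$. The balls $B^i=B_{3\delta}(x_i)$ have bounded overlap. Fix $0\leq\zeta\in C_0^\infty(B_2)$ with $\zeta=1$ on $B_1$, and let $\zeta_i(x)=\zeta((x-x_i)/\delta)$. For an affine function $\varphi$ write $\|\varphi\|_i=\sup_{B^i}|\varphi|$. The function $\Psi_i\varphi=\Pi_h(\zeta_i\varphi)$ vanishes outside $B^i$ and, by \eqref{interp},
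$$|\Psi_i\varphi-\zeta_i\varphi|\leq CM^{-1}\|\varphi\|_i,\qquad|\Psi_i\varphi|+\delta|\nabla\Psi_i\varphi|\leq C\|\varphi\|_i.$$
Since $\Omega\cap B_\delta(x_i)$ contains a ball of radius $c\delta$, for large $M$ we get
$$\int_\Omega(\Psi_i\varphi)\varphi\geq c\delta^N\|\varphi\|_i^2.$$
Hence there is a unique affine $\varphi_i$ such that
$$\int_\Omega(\Psi_i\varphi_i)\varphi=\int_{\Omega_i}e\varphi\quad\text{for any affine }\varphi.$$
It depends linearly on $g$ and satisfies $\|\varphi_i\|_i\leq CM^{-1}\omega_g(x_i)$. We define
$$Sg=\Pi_hg_\delta+\sum_i\Psi_i\varphi_i.$$
Then \eqref{Sa} follows from the bounded overlap and \eqref{harnack}.

On $\Omega$ we have $g_\delta-Sg=\sum_ie_i$, where $e_i=e1_{\Omega_i}-\Psi_i\varphi_i$. Each $e_i$ vanishes outside $B^i$, is bounded by $C\omega_g(x_i)$, and is orthogonal in $L^2(\Omega)$ to affine functions. Extend $H$ to $\R^N$. The Poincar\'e inequality in $B^i$ gives
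$$\Big|\int_\Omega e_iH\Big|\leq C\omega_g(x_i)\delta^j\|D^jH\|_{L^1(B^i)},$$
and summing over $i$ proves \eqref{Sb}.

By \eqref{Sa}, $S$ fixes constants. If $g\geq0$, then $\omega_g\leq g_\delta$, so that $Sg\geq(1-C/M)g_\delta\geq0$. Thus $S$ preserves closed half-spaces, and hence closed convex sets.
\end{proof}

In the next two propositions $\mathcal K$ is a compact convex subset of a Euclidean space. The first one is what removes the convexity assumption on $\Omega$.

\begin{prop}\label{lipprop}
Let $f\in W^{1,\infty}(\Omega)$ take values in $\mathcal K$ and let $\kappa>0$. For all small $h$ there is $f_h\in Y^h$, with values in $\mathcal K$, such that $|f_h|_{W^{1,\infty}(\Omega)}\leq|f|_{W^{1,\infty}(\Omega)}+\kappa$ and
\begin{equation}\label{lipest}
\|f-f_h\|_{L^\infty(\Omega)}\leq C_\kappa h,\qquad\Big|\int_\Omega(f-f_h)H\Big|\leq C_\kappa h^2\|H\|_{W^{1,1}(\Omega)}.
\end{equation}
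\end{prop}
\begin{proof}
Let $L=|f|_{W^{1,\infty}(\Omega)}$. Extend $f$ to a Lipschitz map from $\R^N$ to $\mathcal K$, whose constant may exceed $L$. Put $t=M\delta$ and let $h$ be so small that $Mt\leq\min\{1,t_0\}$. With $V$ as in \eqref{inward}, define
$$\chi=\min\Big\{1,\Big(2-\frac{d_\partial}{Mt}\Big)_+\Big\},\quad\Phi(x)=x+t\chi(x)V(x),\quad g=f\circ\Phi,\quad f_h=Sg.$$
The Lipschitz constant of $\Phi$ is at most $1+C/M$. So that of $g$ is at most $C$, and $\omega_g\leq C\delta$ for each component.

For a small $c>0$, $\Phi$ maps $\Omega^+=\{\dist(\cdot,\Omega)<ct\}$ into $\Omega$. For points of $\Omega$ this is clear from \eqref{inward}. If $y\notin\Omega$ and $|y-x|<ct$ with $x\in\Omega$, then $\chi(y)=1$ and $|\Phi(y)-x-tV(x)|\leq Cct<c_0t$, so \eqref{inward} applies again. Consequently $\|\nabla g\|\leq(1+C/M)L$ a.e. in $\Omega^+$. By \eqref{Sa},
$$|f_h|_{W^{1,\infty}(\Omega)}\leq\Big(1+\frac CM\Big)L+C\int_{\{|z|\geq cM\}}\xi+\frac CM\leq L+\frac CM.$$
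We fix $M$ so that $C/M\leq\kappa$.

Now split $f-f_h=(f-g)+(g-g_\delta)+(g_\delta-Sg)$. Each term is bounded by $Ct$, which gives the first estimate in \eqref{lipest}. We integrate each of them against $H$. The first term vanishes where $d_\partial\geq2Mt$, so by \eqref{layer} it contributes at most $CMt^2\|H\|_{W^{1,1}(\Omega)}$. The third contributes at most $C\delta^2\|H\|_{W^{1,1}(\Omega)}$, by \eqref{Sb}. For the second, let $H_0$ be the extension of $H$ by zero. As $\xi$ is even,
$$\int_\Omega(g-g_\delta)H=\frac12\iint\xi_\delta(z)\big(g(x+z)-g(x)\big)\big(H_0(x+z)-H_0(x)\big)\,dx\,dz.$$
This is bounded by $C\delta^2|DH_0|(\R^N)\leq C\delta^2\|H\|_{W^{1,1}(\Omega)}$.
\end{proof}

For $BV$ functions the displacement $\Phi$ is too crude, since it does not conserve mass near the boundary. We use an extension that does.

\begin{prop}\label{bvprop}
Let $f\in BV(\Omega)$ take values in $\mathcal K$ and let $\kappa>0$. For all small $h$ there is $f_h\in Y^h$, with values in $\mathcal K$, such that the total variation of each component of $f_h$ exceeds that of the same component of $f$ by at most $\kappa$, and
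\begin{equation}\label{bvest}
\|f-f_h\|_{L^1(\Omega)}\leq C_\kappa h,\qquad\Big|\int_\Omega(f-f_h)H\Big|\leq C_\kappa h^j\|H\|_{W^{j,1}(\Omega)},\quad j=1,2.
\end{equation}
\end{prop}
\begin{proof}
Let $m=\xi_\delta*1_\Omega$. Set $g=f$ in $\Omega$ and
$$g(z)=\frac1{m(z)}\int_\Omega\xi_\delta(z-y)f(y)\,dy\quad\text{for }z\notin\Omega.$$
Then $g$ and $f_h=Sg$ take values in $\mathcal K$. For the remaining claims we may assume that $f$ is scalar.

\emph{Step 1: the total variation.} Let $\tilde f\in BV(\R^N)$ be a bounded extension with $|D\tilde f|(\partial\Omega)=0$, and let $\rho=g-\tilde f$, which vanishes in $\Omega$. If $y\in\Omega$ and $y+\delta z\notin\Omega$, the segment joining them lies in $\{d_\partial\leq\delta|z|\}$. Hence
\begin{align*}
\int_\Omega\xi_\delta*|\rho|=\int m|\rho|&\leq\int\xi(z)\int_{\{y\in\Omega:\ y+\delta z\notin\Omega\}}|\tilde f(y)-\tilde f(y+\delta z)|\,dy\,dz\\
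&\leq\delta\int\xi(z)|z|\,|D\tilde f|(\{d_\partial\leq\delta|z|\})\,dz.
\end{align*}
By dominated convergence this is $o(\delta)$ as $\delta\to0^+$. Since $\|\tilde f(\cdot+z)-\tilde f\|_{L^1}\leq C|z|$, it follows that
$$\int_\Omega(\omega_g+|g_\delta-f|)\leq2\int_\Omega\int\xi_\delta(x-y)|g(y)-f(x)|\,dy\,dx\leq C\delta.$$
Together with \eqref{Sa} this gives $\|f-f_h\|_{L^1(\Omega)}\leq C\delta$. Moreover $|\nabla g_\delta|\leq\xi_\delta*|D\tilde f|+C\delta^{-1}\xi_\delta*|\rho|$, so that \eqref{Sa} yields
$$|f_h|_{BV(\Omega)}\leq\int m\,d|D\tilde f|+o(1)+\frac CM=|f|_{BV(\Omega)}+o(1)+\frac CM.$$
Here we used that $m\to1_\Omega$ pointwise outside $\partial\Omega$. We fix $M$ so that $C/M\leq\kappa/2$.

\emph{Step 2: the negative norms.} As $\omega_g\leq C$, by \eqref{Sb} it suffices to estimate $\int_\Omega(f-g_\delta)H$. For $x\in\Omega$ we have $g_\delta(x)=\int_\Omega Q(x,y)f(y)\,dy$, where
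$$Q(x,y)=\xi_\delta(x-y)+\int_{\R^N\setminus\Omega}\frac{\xi_\delta(x-z)\xi_\delta(z-y)}{m(z)}\,dz,\qquad x,y\in\Omega.$$
This kernel is symmetric and $\int_\Omega Q(x,y)\,dy=1$. Therefore
\begin{equation}\label{symm}
\int_\Omega(f-g_\delta)H=\int_\Omega f(x)\int_\Omega Q(x,y)(H(x)-H(y))\,dy\,dx.
\end{equation}
Set $Q(x,y)=0$ for $y\notin\Omega$. We claim that
\begin{equation}\label{kernel}
|Q(x,y)-\xi_\delta(x-y)|\leq C\delta^{-N}e^{-(|x-y|+d_\partial(x))/(6\delta)},\quad x\in\Omega,\ y\in\R^N.
\end{equation}
If $y\notin\Omega$, this holds because $|x-y|\geq d_\partial(x)$. Let $y\in\Omega$, $z\notin\Omega$ and $l=|x-z|+|y-z|$. Then $m(z)\geq ce^{-\dist(z,\Omega)/\delta}\geq ce^{-l/(2\delta)}$, so the integrand in the definition of $Q$ is at most $C\delta^{-2N}e^{-l/(2\delta)}$. Since $3l\geq|x-y|+d_\partial(x)+|x-z|$, integration in $z$ proves \eqref{kernel}.

Extend $H$ to $\R^N$ and regard the inner integral in \eqref{symm} as one over $\R^N$. With $\xi_\delta(x-y)$ in place of $Q$, the right-hand side is bounded by $C\|H-\xi_\delta*H\|_{L^1}\leq C\delta^j\|H\|_{W^{j,1}}$, because $\xi$ is even. To estimate the difference, write $y=x+z$ and note that $d_\partial(x+tz)\leq d_\partial(x)+|z|$ for $0\leq t\leq1$. By \eqref{kernel}, the difference is at most
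\begin{multline*}
C\delta^{-N}\int_0^1\!\!\iint e^{-|z|/(12\delta)}|z|\,e^{-d_\partial(x+tz)/(12\delta)}|\nabla H(x+tz)|\,dx\,dz\,dt\\
\leq C\delta\int e^{-d_\partial/(12\delta)}|\nabla H|.
\end{multline*}
The last integral is at most $\|H\|_{W^{1,1}}$. By \eqref{layer} applied to $\nabla H$, it is also at most $C\delta\|H\|_{W^{2,1}}$.
\end{proof}

\section{Dependence of the far-field on the inhomogeneity}\label{contsec}
Let $q,q'\in\tilde X$ and let $k\in I_w$ be exceptional for neither of them. We want to estimate
$$\ee(q,q';k)=\sup_{d,\hat x\in\SSS}|u_\infty(q';k,d;\hat x)-u_\infty(q;k,d;\hat x)|.$$
Write $A=A(q,k)$, $A'=A(q',k)$ and $P=A-A'$, so that
$$\langle Pw,v\rangle=\int_\Omega\big((\sigma-\sigma')\nabla w\cdot\nabla v-k^2(\eta-\eta')wv\big).$$
Let $u=u(q;d)$, $u'=u(q';d)$ and $v=u(q;-\hat x)$. Then $u'-u=A^{-1}Pu'=(A')^{-1}Pu$. By \eqref{farfield} and symmetry we obtain the usual identities
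\begin{equation}\label{identity}
u_\infty(q')-u_\infty(q)=\mathsf c_k\langle Pu',v\rangle=\mathsf c_k\big(\langle Pu,v\rangle+\langle Pv,(A')^{-1}Pu\rangle\big).
\end{equation}
The first one already doubles the H\"older exponent of \cite[Theorem~3.4]{DR}.

\begin{lem}\label{holderlemma}
With $C$ independent of $q$ and $q'$, we have
\begin{equation}\label{holder}
\ee(q,q';k)\leq C\nn(q,k)\nn(q',k)\|q-q'\|_X^{1-2/p}.
\end{equation}
If $\mathcal C\subset\tilde X$ is compact and none of its elements has an exceptional wavenumber in $I_w$, then $\nn$ is bounded on $\mathcal C\times I_w$.
\end{lem}
\begin{proof}
Since $q-q'$ is bounded, $\|q-q'\|_{L^{p/(p-2)}(\Omega)}\leq C\|q-q'\|_X^{1-2/p}$. So \eqref{holder} follows from \eqref{identity}, \eqref{meyers} and the H\"older inequality.

If the second claim failed, there would be $(q_n,k_n)\to(q,k)$ in $\mathcal C\times I_w$ and unit vectors $w_n\rightharpoonup w$ in $H^1(B)$ with $A(q_n,k_n)w_n\to0$. For fixed $v$ we have $\sigma_n\nabla v\to\sigma\nabla v$ and $\eta_nv\to\eta v$ in $L^2(B)$. Hence $A(q,k)w=0$, so $w=0$ and $w_n\to0$ in $L^2(B)$. By \eqref{garding}, $w_n\to0$ in $H^1(B)$, which is impossible.
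\end{proof}

After integration in $k$, no regularity of the coefficients is needed.

\begin{theorem}\label{averagethm}
Let $I_w\subset(0,+\infty)$ be a compact interval and let $0<\beta<(1-2/p)/4$. There is $C$ such that
$$\|\ee(q,q';\cdot)\|_{L^2(I_w)}\leq C\|q-q'\|_X^\beta\quad\text{for any }q,q'\in\tilde X.$$
\end{theorem}
\begin{proof}
We discard the finitely many exceptional wavenumbers. All constants below are independent of the coefficients.

\emph{Step 1.} We prove that
\begin{equation}\label{weak}
|\{k\in I_w:\ \nn(q,k)>t\}|\leq C/t\quad\text{for any }t>0.
\end{equation}
Let $f_1,f_2,\ldots$ be a real orthonormal basis of Neumann eigenfunctions of $-\Delta$ in $B$, with eigenvalues $\mu_1\leq\mu_2\leq\ldots$. Then
$$\|w\|_{L^2(B)}^2\leq\mu_{m+1}^{-1}\|\nabla w\|^2_{L^2(B)}+\sum_{j\leq m}|\langle f_j,w\rangle|^2.$$
For a fixed large $m$, \eqref{garding} therefore gives
$$\|w\|_{H^1(B)}\leq C\Big(\|Aw\|_{H^1(B)'}+\sum_{j\leq m}|\langle f_j,w\rangle|\Big).$$
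Apply this first to $w=A^{-1}f_i$. Then apply it to $w=A^{-1}\ell$ for an arbitrary $\ell$, using $\langle f_j,A^{-1}\ell\rangle=\langle\ell,A^{-1}f_j\rangle$. We find
\begin{equation}\label{reduction}
\nn(q,k)\leq C\Big(1+\sum_{i,j\leq m}|\langle f_j,A(q,k)^{-1}f_i\rangle|\Big).
\end{equation}

The operator $\mathcal L=-\eta^{-1}\dive(\sigma\nabla\cdot)$ is self-adjoint in $L^2(\R^N,\eta\,dx)$. Extend $f_i$ by zero. For small $y>0$, the function $w=(\mathcal L-k^2-\rmi y)^{-1}(f_i/\eta)$ satisfies $A(q,\sqrt{k^2+\rmi y})w=f_i$. Since $A$ is norm continuous in the wavenumber and invertible at $k$, the spectral theorem gives
$$\langle f_j,A(q,k)^{-1}f_i\rangle=\lim_{y\to0^+}\int_\R\frac{d\mu_{ij}(\lambda)}{\lambda-k^2-\rmi y}.$$
Here $\mu_{ij}$ is the spectral measure of the pair $f_i/\eta$, $f_j/\eta$, whose total variation $\|\mu_{ij}\|$ is at most $1/\delta_0$. By the weak type inequality for Cauchy transforms of measures \cite{Loo}, the set of $k^2$ where this limit exceeds $t$ in modulus has measure at most $C\|\mu_{ij}\|/t$. As $\min I_w>0$, \eqref{weak} follows from \eqref{reduction}.

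\emph{Step 2.} We prove that, for every $\varsigma>0$,
\begin{equation}\label{smallpower}
\sup_{d,\hat x}|u_\infty(q;k,d;\hat x)|\leq C_\varsigma\nn(q,k)^\varsigma.
\end{equation}
Let $\varphi=u_\infty(q;k,d;\cdot)$. The coefficients are real, so $\im\int_{\partial B}\bar u\,\partial_ru=0$. Inserting $u=u^i+u^s$ gives the optical theorem $k\|\varphi\|^2_{L^2(\SSS)}=\im(\varphi(d)/\mathsf c_k)$. Also, by \eqref{farfield}, $\|\varphi\|_{H^j(\SSS)}\leq C_j\nn(q,k)$ for every $j$. For $j>N$, Sobolev embedding and interpolation yield
$$\|\varphi\|_{L^\infty}\leq C\|\varphi\|_{H^N}\leq C_j\|\varphi\|_{L^2}^{1-N/j}\|\varphi\|_{H^j}^{N/j}\leq C_j\|\varphi\|_{L^\infty}^{(1-N/j)/2}\nn(q,k)^{N/j}.$$
Hence $\|\varphi\|_{L^\infty}\leq C_j\nn(q,k)^{2N/j}$, which is \eqref{smallpower}.

\emph{Step 3.} Let $r=2\beta/(1-2/p)<1/2$ and choose $\varsigma$ with $2r+2\varsigma<1$. By \eqref{holder} and \eqref{smallpower},
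$$\ee^2=\ee^r\ee^{2-r}\leq C\|q-q'\|_X^{2\beta}\big(\nn(q,k)+\nn(q',k)\big)^{2r+2\varsigma}.$$
By \eqref{weak}, the integral of the last factor over $I_w$ is uniformly bounded.
\end{proof}

The second identity in \eqref{identity} detects the cancellations built in Section~\ref{fesec}. We call $\Omega$ \emph{polyhedral} if $\partial\Omega$ is contained in finitely many hyperplanes. Let $\theta_\Omega$ be the first value that applies in the list
\begin{equation}\label{theta}
\theta_\Omega=\begin{cases}
2&\text{if $\Omega$ is of class $C^{1,1}$ or }\lambda_0=\lambda_1=1,\\
\min\{2,3-4/p\}&\text{if $\Omega$ is polyhedral},\\
1&\text{otherwise}.
\end{cases}
\end{equation}

\begin{theorem}\label{secondthm}
Let $q\in\tilde X$ with $\sigma\in W^{1,\infty}(\Omega)$ and $\eta\in BV(\Omega)$, and let $\kappa>0$. Let $q_h=(\sigma_h,\eta_h)$, with $\sigma_h$ given by Proposition~\ref{lipprop} and $\eta_h$ by Proposition~\ref{bvprop}. Then, for all small $h$,
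$$\sup_{k\in I_w}\ee(q,q_h;k)\leq C_\kappa h^{\theta_\Omega}.$$
\end{theorem}
\begin{proof}
We take $q'=q_h$ in \eqref{identity} and let the constants depend on $\kappa$. By Lemmas~\ref{exclemma} and~\ref{holderlemma}, $\nn(q,k)\leq C$. The product of two $H^1$ functions is in $W^{1,1}$. Hence \eqref{lipest} and \eqref{bvest} with $j=1$ show that $\|P\|\leq Ch$ in the operator norm. In particular $\nn(q_h,k)\leq C$ for small $h$, and
$$|u_\infty(q_h)-u_\infty(q)|\leq C\big(|\langle Pu,v\rangle|+h^2\big)\leq Ch.$$
This settles the last case of \eqref{theta}.

Let $G=\nabla u\otimes\nabla v$. For any cutoff $\chi$, \eqref{lipest} and \eqref{bvest} with $j=2$ give
\begin{equation}\label{linear}
|\langle Pu,v\rangle|\leq Ch\|(1-\chi)G\|_{L^1(\Omega)}+Ch^2\big(\|\chi G\|_{W^{1,1}(\Omega)}+\|uv\|_{W^{2,1}(\Omega)}\big).
\end{equation}
In the first case of \eqref{theta}, $u$ and $v$ are bounded in $H^2(\Omega)$ and it suffices to take $\chi=1$.

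Now let $\partial\Omega$ be contained in distinct hyperplanes $\pi_1,\ldots,\pi_m$. Let $E$ be the union of their pairwise intersections and $d_E=\dist(\cdot,E)$. Then $|B'\cap\{d_E<4t\}|\leq Ct^2$. By \eqref{meyers} and the H\"older inequality,
$$\int_{B'\cap\{d_E<4t\}}\big(|u|^2+|v|^2+|\nabla u|^2+|\nabla v|^2\big)\leq Ct^{2-4/p}.$$
Let $\Sigma_t=\Omega\cap\{t\leq d_E<2t\}$, which is empty for large $t$. A ball of radius $r$ that meets two nonparallel $\pi_i$ lies within distance $Cr$ of $E$, and a small ball cannot meet two parallel ones. So, for a small fixed $c$, each ball $B_{2ct}(x)$ with $x\in\Sigma_t$ lies in $B'\cap\{d_E<4t\}$ and meets at most one $\pi_i$. Summing \eqref{H2} over a covering of $\Sigma_t$ with bounded overlap, we get
$$\|D^2u\|_{L^2(\Sigma_t)}+\|D^2v\|_{L^2(\Sigma_t)}\leq Ct^{-2/p}.$$
By the Cauchy--Schwarz inequality,
$$\int_{\Sigma_t}(|D^2u|+|D^2v|)\leq Ct^{1-2/p},\qquad\int_{\Sigma_t}|\nabla G|\leq Ct^{1-4/p}.$$
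We sum the first bound over all dyadic $t$. As $u,v\in H^2_{loc}(\Omega)$ satisfy \eqref{meyers}, we obtain $\|uv\|_{W^{2,1}(\Omega)}\leq C$. We sum the second over $t=2^jh$, $j\geq0$, and choose $\chi=\min\{1,(d_E/h-1)_+\}$. Since $p\neq4$,
$$\|\chi G\|_{W^{1,1}(\Omega)}\leq C(1+h^{1-4/p}),\qquad\|(1-\chi)G\|_{L^1(\Omega)}\leq Ch^{2-4/p}.$$
Thus \eqref{linear} is at most $C(h^2+h^{3-4/p})$.
\end{proof}

\section{The approximation result and its sharpness}\label{mainsec}
We treat three cases together. Each comes with a seminorm $|\sigma|_*$ and an exponent $\theta$.
\begin{enumerate}[(A)]
\item $N\geq2$, $|\sigma|_*=|\sigma|_{W^{1,\infty}(\Omega)}$ and $\theta=\theta_\Omega$.
\item $N=2$, $|\sigma|_*=|\sigma|_{BV(\Omega)}$ and $\theta=1-2/p$.
\item $N\geq3$, $|\sigma|_*=|\sigma|_{BV(\Omega)}$, $I_w\subset(0,+\infty)$ is an interval of positive length, and $0<\theta<(1-2/p)/4$.
\end{enumerate}
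Let $R(q)=|\sigma|_*+|\eta|_{BV(\Omega)}$ if $q\in\tilde X$, and $R(q)=+\infty$ otherwise. The functional $R$ is lower semicontinuous and its sublevel sets are compact in $X$.

Let $I^0=I_w\times I_{in}\times I_{out}$, where each of $I_{in}$ and $I_{out}$ is either $\SSS$ or a finite subset of it. We call $\ff(q)$ the restriction of $u_\infty(q;\cdot)$ to $I^0$. The measurements taken at noise level $\eps$ are described by a Borel probability measure $\nu_\eps$ on $I^0$. For finitely many samples it is the normalized counting measure.

\begin{defi}\label{admdef}
The family $\{\nu_\eps\}$ is \emph{admissible} if the support of each of its weak limit points, as $\eps\to0^+$, contains a set $I_w\times S_{in}\times S_{out}$. Here $S_{in}=I_{in}$ if $I_{in}$ is finite, $S_{in}$ is a nonempty open subset of $\SSS$ otherwise, and likewise for $S_{out}$. In case (C) we also require the marginal of $\nu_\eps$ on $I_w$ to be the normalized Lebesgue measure.
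\end{defi}

We assume that the unknown $q_0$ and the measurable data $\ff^\eps_{meas}$ satisfy
\begin{equation}\label{noise}
R(q_0)<+\infty\quad\text{and}\quad\|\ff^\eps_{meas}-\ff(q_0)\|_{L^2(\nu_\eps)}\leq\eps.
\end{equation}
Given $\tilde a>0$, $b=b(\eps)>0$ and $h=h(\eps)\in(0,1]$, we define
\begin{align*}
F_\eps(q)&=b^{-1}\|\ff(q)-\ff^\eps_{meas}\|^2_{L^2(\nu_\eps)}+\tilde aR(q)&&\text{if }q\in\tilde X\cap Y^h,\\
F_0(q)&=\tilde aR(q)&&\text{if }R(q)<+\infty\text{ and }\ff(q)=\ff(q_0).
\end{align*}
Both are $+\infty$ elsewhere in $X$. Exceptional wavenumbers can occur only in case (C), where they are $\nu_\eps$-negligible. The equality $\ff(q)=\ff(q_0)$ is required at all points of $I^0$ where both sides are defined.

From now on $\{\nu_\eps\}$ is admissible. There is $\beta>0$ such that, for every $L$,
\begin{equation}\label{uniform}
\|\ff(q)-\ff(q')\|_{L^2(\nu_\eps)}\leq C_L\|q-q'\|_X^\beta\quad\text{if }R(q),\,R(q')\leq L.
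\end{equation}
In cases (A) and (B) this holds with $\beta=1-2/p$, by Lemmas~\ref{exclemma} and~\ref{holderlemma}. In case (C) it holds with $\beta=\theta$, by Theorem~\ref{averagethm}. In particular $F_\eps$ has compact sublevel sets and attains its minimum.

We begin with the $\Gamma$-$\liminf$ inequality.

\begin{lem}\label{liminflemma}
Assume that $b(\eps)\to0$. If $\eps_n\to0^+$ and $q_n\to q$ in $X$, then $F_0(q)\leq\liminf_nF_{\eps_n}(q_n)$.
\end{lem}
\begin{proof}
We may assume that $F_{\eps_n}(q_n)$ is bounded and convergent, and that $\nu_{\eps_n}\rightharpoonup\nu$. Since $R$ is lower semicontinuous, we only have to show that $\ff(q)=\ff(q_0)$. By \eqref{noise} and \eqref{uniform},
$$\|\ff(q)-\ff(q_0)\|_{L^2(\nu_{\eps_n})}\leq C\|q-q_n\|_X^\beta+C\sqrt{b(\eps_n)}+\eps_n\to0.$$
Let $\varphi=|\ff(q)-\ff(q_0)|^2$, with $\varphi=0$ at the wavenumbers exceptional for $q$ or $q_0$. This function is nonnegative and lower semicontinuous, so
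$$\int\varphi\,d\nu\leq\liminf_n\int\varphi\,d\nu_{\eps_n}=0.$$
Hence $\varphi=0$ on the support of $\nu$. By admissibility and analyticity in $d$ and $\hat x$, $\varphi=0$ on $I^0$.
\end{proof}

\begin{prop}\label{recoveryprop}
Assume \eqref{coupling}. If $F_0(q)<+\infty$, there are $q_\eps\to q$ in $X$ such that $F_\eps(q_\eps)\to F_0(q)$.
\end{prop}
\begin{proof}
Note that \eqref{coupling} forces $h\to0$. Fix $\kappa>0$. For small $h$ there is $q_h\in\tilde X\cap Y^h$ such that
$$R(q_h)\leq R(q)+\kappa,\qquad\|q_h-q\|_X\leq C_\kappa h,\qquad\|\ff(q_h)-\ff(q)\|_{L^2(\nu_\eps)}\leq C_\kappa h^\theta.$$
In case (A) this follows from Propositions~\ref{lipprop} and~\ref{bvprop} and Theorem~\ref{secondthm}. In cases (B) and (C) it follows from Proposition~\ref{bvprop} and \eqref{uniform}. Since $\ff(q)=\ff(q_0)$,
$$F_\eps(q_h)\leq C_\kappa\frac{\eps^2+h^{2\theta}}b+F_0(q)+\tilde a\kappa.$$
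The first term tends to zero for each $\kappa$. Letting $\kappa=\kappa(\eps)$ tend to zero slowly enough, we obtain $q_\eps\to q$ with $\limsup F_\eps(q_\eps)\leq F_0(q)$. Lemma~\ref{liminflemma} gives the opposite inequality.
\end{proof}

We can now state the main result.

\begin{theorem}\label{mainthm}
Let $\Omega$ be a bounded Lipschitz open set and consider any of the cases \textnormal{(A)}, \textnormal{(B)}, \textnormal{(C)}. Let $\{\nu_\eps\}$ be admissible, let \eqref{noise} hold, and assume that
$$b(\eps)\to0\quad\text{and}\quad\frac{\eps^2+h(\eps)^{2\theta}}{b(\eps)}\to0\qquad\text{as }\eps\to0^+.$$
Then $F_\eps$ $\Gamma$-converges to $F_0$, the family $\{F_\eps\}_{0<\eps\leq\eps_0}$ is equicoercive for some $\eps_0>0$, and $\min F_\eps\to\min F_0$.

Moreover, let $F_\eps(q_\eps)-\min F_\eps\to0$. Then $\{q_{\eps_n}\}$ is precompact in $X$ whenever $\eps_n\to0^+$, and
$$\lim_{\eps\to0^+}\dist(q_\eps,\argmin F_0)=0.$$
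\end{theorem}
\begin{proof}
The $\Gamma$-convergence is given by Lemma~\ref{liminflemma} and Proposition~\ref{recoveryprop}. The latter, applied to $q_0$, shows that $\min F_\eps\leq F_0(q_0)+1$ for small $\eps$. Since $F_\eps\geq\tilde aR$, for small $\eps$ the minimizers and the pairs $q_\eps$ lie in the compact set $\{\tilde aR\leq F_0(q_0)+2\}$. This gives equicoercivity and precompactness. Hence the minima converge and every limit point of $q_\eps$ minimizes $F_0$.
\end{proof}

\begin{exam}\label{DRexample}
Consider measurements that are admissible in the sense of \cite[Definition~4.8]{DR}, with measure $\mu^\eps$ of total mass $D(\eps)$ and regularization coefficient $\tilde a\eps^\gamma$. The functional of \cite{DR} is $F_\eps$ with
$$\nu_\eps=\mu^\eps/D(\eps)\quad\text{and}\quad b=\eps^\gamma/D(\eps).$$
Replacing their $I_w$ by its closure changes nothing, and Definition~\ref{admdef} is satisfied. Their conditions $D(\eps)\geq c$ and $D(\eps)\eps^{2-\gamma}\to0$ give $b\to0$ and $\eps^2/b\to0$. So Theorem~\ref{mainthm} applies for every $h\leq\eps^{1/\theta}$. When $N\geq3$ this includes every $h\leq\eps$, whatever the contrast, and every $h\leq\eps^{1/2}$ if $p>4$. Their upper bound on the number of measurements comes only from the form $\tilde a\eps^\gamma$ of the regularization coefficient.
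\end{exam}

We now show that $\theta=2$ cannot be improved. The unknown will minimize a linear functional of the data, with a growth property like the one known for bang-bang controls \cite{CWW}. Then no discrete medium, however it is chosen, reproduces its data to an order better than $h^2$.

\begin{theorem}\label{sharpthm}
Let $\Omega$ be polyhedral or of class $C^{1,1}$, and let $k>0$. There are $r_0,\tau_0>0$ with the following property. Consider case \textnormal{(A)} with
$$\lambda_0=1-\tau,\qquad\lambda_1=\delta_0=1,\qquad\delta_1=1+\tau,\qquad0<\tau\leq\tau_0.$$
Let $I^0=\{k\}\times W\times W$, where $W$ is $\SSS$ or a finite set within distance $r_0$ of every point of $\SSS$. Let $\nu_\eps=\nu$ be the normalized surface or counting measure on $I^0$. Assume that the meshes are quasi-uniform and that $h(\eps)\to0$.

Then $F_\eps$ $\Gamma$-converges to $F_0$ for all unknowns and data satisfying \eqref{noise} if and only if
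\begin{equation}\label{iff}
b\to0\quad\text{and}\quad\frac{\eps^2+h^4}b\to0\qquad\text{as }\eps\to0^+.
\end{equation}
\end{theorem}
\begin{proof}
For small $\tau_0$ we can take $p>4$, so \eqref{iff} is sufficient by Theorem~\ref{mainthm}. We prove that it is necessary. A translation multiplies all far-fields by the same unimodular function, so we may assume that $0\in\Omega$. In Steps 1--3 the constants do not depend on $\tau$ or $W$.

\emph{Step 1: a linear functional of the data.} The function $U(x)=\fint_\SSS e^{\rmi kd\cdot x}$, where the average is taken in $d$, is real and radial. We have $U(x)=1-k^2|x|^2/(2N)+O(|x|^4)$ and $|U|<1$ away from the origin. Moreover
$$\sup|\nabla U|\leq k\fint_\SSS|d_1|<k/\sqrt N.$$
For small $\varrho>0$, let $\Lambda>1$ be the value of $U^{-2}$ on $\partial B_\varrho$, and set
$$H_*=1-\Lambda U^2,\qquad G_*=\frac{k^2}N\II-\Lambda\nabla U\otimes\nabla U.$$
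If $\varrho$ is small enough, then $\overline{B_{3\varrho}}\subset\Omega$ and, for some $c_1>0$, the pair $(H,G)=(H_*,G_*)$ satisfies
\begin{equation}\label{structure}
\begin{gathered}
H\leq-c_1\text{ in }\overline{B_{\varrho/2}},\qquad H\geq c_1\text{ in }\Omega\setminus B_{2\varrho},\\
\partial_rH\geq c_1\text{ in }B_{3\varrho}\setminus B_{\varrho/4},\qquad Gz\cdot z\geq c_1|z|^2\text{ in }\Omega\text{ for any }z\in\R^N.
\end{gathered}
\end{equation}
We fix $\varrho$ and halve $c_1$. Then \eqref{structure} persists under small perturbations of $H_*$ in $C^1(\overline\Omega)$ and of $G_*$ in $C^0(\overline\Omega)$.

Let $\mathfrak m$ be the signed measure on $\SSS\times\SSS$ given by
$$\int\varphi\,d\mathfrak m=\fint_\SSS\varphi(d,d)-\Lambda\fint_\SSS\fint_\SSS\varphi(d,\hat x).$$
If $u=e^{\rmi kd\cdot x}$ and $v=e^{-\rmi k\hat x\cdot x}$, then $\int uv\,d\mathfrak m=H_*$ and $\int\nabla u\otimes\nabla v\,d\mathfrak m=G_*$.

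Partition $\SSS\times\SSS$ into finitely many nonempty Borel sets $E_i$ of diameter at most $r_0$. Their $2r_0$-neighborhoods $E_i'$ have positive $\nu$-measure, and we set
$$\psi=\sum_i\frac{\mathfrak m(E_i)}{\nu(E_i')}1_{E_i'}.$$
Then $\int|\psi|\,d\nu\leq1+\Lambda$ and $\int\psi\,d\nu=1-\Lambda$. The integrals of a Lipschitz function $\varphi$ against $\psi\,d\nu$ and against $d\mathfrak m$ differ by at most $Cr_0\mathrm{Lip}(\varphi)$.

For every $q\in\tilde X$, the operator $A(q,k)$ is within $C\tau$ of $A((\II,1),k)$. Hence $\nn\leq C$ on $\tilde X$ for small $\tau_0$, and we can define
$$J(q)=\re\int\mathsf c_k^{-1}\ff(q)\psi\,d\nu.$$
For the moment let $q_0=(\II,\eta_0)$ be any pair in $\tilde X$ with first component $\II$. With $u=u(q_0;d)$ and $v=u(q_0;-\hat x)$, set
$$H=\re\int uv\,\psi\,d\nu,\qquad G=\re\int\nabla u\otimes\nabla v\,\psi\,d\nu.$$
We have $\|u^s\|_{H^1(B)}\leq C\tau$ and $\Delta u^s+k^2\eta_0u^s=k^2(1-\eta_0)u^i$. Interior regularity gives $\|u^s\|_{C^1(\overline\Omega)}\leq C\tau$. So $H$ and $G$ satisfy \eqref{structure} if $r_0$ and $\tau_0$ are small. By \eqref{identity}, for every $q\in\tilde X$,
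\begin{equation}\label{expansion}
\begin{gathered}
J(q)-J(q_0)=\int_\Omega(\II-\sigma):G+k^2\int_\Omega(\eta-\eta_0)H+\mathcal R,\\
|\mathcal R|\leq C\big(\|\II-\sigma\|^2_{L^2(\Omega)}+\|\eta-\eta_0\|^2_{H^1(\Omega)'}\big).
\end{gathered}
\end{equation}

\emph{Step 2: the unknown.} The embedding of $L^2(\Omega)$ in $H^1(\Omega)'$ is compact. So \eqref{expansion} shows that $J(\II,\cdot)$ is sequentially weakly-$*$ continuous on $\{1\leq\eta\leq1+\tau\}$. From now on $\eta_0$ is a minimizer.

By \eqref{expansion} along segments, $\int_\Omega(\eta-\eta_0)H\geq0$ for all such $\eta$. Hence $\eta_0=1+\tau$ a.e. on $\{H<0\}$ and $\eta_0=1$ a.e. on $\{H>0\}$. By \eqref{structure}, $\{H=0\}$ is a $C^1$ radial graph $\{r_*(\omega)\omega:\ \omega\in\SSS\}$ with $\varrho/2<r_*<2\varrho$. In particular $R(q_0)<+\infty$.

\emph{Step 3: growth of $J$.} Let $q\in\tilde X$, $e=|\eta-\eta_0|\leq\tau$ and
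$$\mathcal I=\int_\Omega(\eta-\eta_0)H=\int_\Omega e|H|.$$
We claim that $\|\eta-\eta_0\|^2_{H^1(\Omega)'}\leq C\tau\mathcal I$. Outside the annulus $\mathcal A=B_{2\varrho}\setminus B_{\varrho/2}$ we have $\|e\|^2_{L^2(\Omega\setminus\mathcal A)}\leq\tau\mathcal I/c_1$. On each ray in $\mathcal A$,
$$\Big(\int e\,dr\Big)^2\leq4\tau\int e\,|r-r_*(\omega)|\,dr\leq C\tau\int e|H|\,dr.$$
The first inequality holds because, for a given mass, the middle integral is least when $e=\tau$ on an interval centered at $r_*(\omega)$. For smooth $w$ we also have $\sup_r|w|^2\leq C\int(|w|^2+|\partial_rw|^2)\,dr$ on the same ray. The Cauchy--Schwarz inequality in $\omega$ gives
$$\int_{\mathcal A}e|w|\leq C(\tau\mathcal I)^{1/2}\|w\|_{H^1(\Omega)},$$
and the claim follows.

Since $0\leq\II-\sigma\leq\tau\II$, we have $(\II-\sigma):G\geq c_1\mathrm{tr}(\II-\sigma)$ and $|\II-\sigma|^2\leq\tau\,\mathrm{tr}(\II-\sigma)$. For small $\tau_0$ the remainder in \eqref{expansion} is therefore absorbed, and
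\begin{equation}\label{growth}
J(q)-J(q_0)\geq\frac{k^2}2\int_\Omega|\eta-\eta_0||H|\quad\text{for any }q\in\tilde X.
\end{equation}

\emph{Step 4: discrete media.} Let $q\in\tilde X\cap Y^h$, with $h$ so small that the simplices meeting $\overline{B_{3\varrho}}$ lie in $\Omega$. By quasi-uniformity, $|\nabla\eta|\leq C\tau/h$ in $B_{3\varrho}$. On each ray $\eta_0$ jumps by $\tau$ at $r_*(\omega)$. So $|\eta-\eta_0|\geq\tau/4$ on an interval of length $ch$ with endpoint $r_*(\omega)$. By \eqref{structure} and \eqref{growth},
$$J(q)-J(q_0)\geq c\tau h^2.$$
Choose the data $\ff^\eps_{meas}=\ff(q_0)+\eps\mathsf c_k/|\mathsf c_k|$. Then
$$\re\int\mathsf c_k^{-1}(\ff(q)-\ff^\eps_{meas})\psi\,d\nu=J(q)-J(q_0)+\frac{\Lambda-1}{|\mathsf c_k|}\eps\geq c(h^2+\eps).$$
As $\psi$ is bounded, for all small $\eps$ we conclude that
\begin{equation}\label{lower}
F_\eps(q)\geq c\,\frac{\eps^2+h^4}b+\tilde aR(q)\quad\text{for any }q\in X.
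\end{equation}

Suppose now that $F_\eps$ $\Gamma$-converges to $F_0$. We insert a recovery sequence for $q_0$ in \eqref{lower}. Since $R$ is lower semicontinuous, we find that $(\eps^2+h^4)/b\to0$. Finally, $F_0(\II,1)=+\infty$ by \eqref{growth}, whereas $F_\eps(\II,1)\leq C/b$. The $\Gamma$-$\liminf$ inequality therefore forces $b\to0$.
\end{proof}

For instance, in this setting the choice $b=\eps^\gamma$ and $h=\eps^\varsigma$, with $\varsigma>0$, gives $\Gamma$-convergence exactly when $0<\gamma<2$ and $\varsigma>\gamma/4$. Thus $1/2$ is the least power that works for all $\gamma\in(0,2)$.

\begin{rem}\label{finalrem}
For $N=2$, \cite[Theorem~4.9]{DR} is stated with $h=\eps^{2/\alpha}$ for every contrast. It relies on a far-field error of order $h^{\alpha/2}$, asserted in \cite[Lemma~4.5]{DR}. However, the estimate invoked there, \cite[Theorem~3.4]{DR}, has exponent $(1-2/p)/2$ with respect to $\sigma$, where $p$ is their $Q_1$. It therefore yields only the order $h^{\alpha(1-2/p)/2}$. The exponent in case (B) is more than four times as large, and it covers the choice $h=\eps^{2/\alpha}$ whenever $p\geq8/3$. We do not know whether that choice is sufficient in the plane for arbitrary contrast.

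We do not claim that the exponents $\theta<2$ in Theorem~\ref{mainthm} are optimal. Also, Theorem~\ref{sharpthm} concerns $\Gamma$-convergence, and it does not exclude that the minimizers converge under a condition weaker than \eqref{iff}. Finally, total variation regularization of $\sigma$ for $N\geq3$ and finitely many wavenumbers is not covered here.
\end{rem}

\begin{thebibliography}{99}
\bibitem{AENSS} M.~Aizenman, A.~Elgart, S.~Naboko, J.~H.~Schenker and G.~Stolz, \emph{Moment analysis for localization in random Schr\"odinger operators}, Invent. Math. \textbf{163} (2006) 343--413.
\bibitem{Ale} G.~Alessandrini, \emph{Strong unique continuation for general elliptic equations in 2D}, J. Math. Anal. Appl. \textbf{386} (2012) 669--676.
\bibitem{ARRV} G.~Alessandrini, L.~Rondi, E.~Rosset and S.~Vessella, \emph{The stability for the Cauchy problem for elliptic equations}, Inverse Problems \textbf{25} (2009) 123004.
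\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Clarendon Press, Oxford, 2000.
\bibitem{BNS} S.~Bartels, R.~H.~Nochetto and A.~J.~Salgado, \emph{Discrete total variation flows without regularization}, SIAM J. Numer. Anal. \textbf{52} (2014) 363--385.
\bibitem{Bra} A.~Braides, \emph{$\Gamma$-convergence for Beginners}, Oxford University Press, Oxford, 2002.
\bibitem{Car} C.~Carstensen, \emph{Quasi-interpolation and a posteriori error analysis in finite element methods}, M2AN Math. Model. Numer. Anal. \textbf{33} (1999) 1187--1202.
\bibitem{CWW} E.~Casas, D.~Wachsmuth and G.~Wachsmuth, \emph{Second-order analysis and numerical approximation for bang-bang bilinear control problems}, SIAM J. Control Optim. \textbf{56} (2018) 4203--4227.
\bibitem{Cia} P.~G.~Ciarlet, \emph{The Finite Element Method for Elliptic Problems}, North-Holland, Amsterdam, 1978.
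\bibitem{CK} D.~Colton and R.~Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory}, Springer, Berlin, 1998.
\bibitem{RMV} J.~C.~de los Reyes, C.~Meyer and B.~Vexler, \emph{Finite element error analysis for state-constrained optimal control of the Stokes equations}, Control Cybernet. \textbf{37} (2008) 251--284.
\bibitem{DR} D.~Di Donato and L.~Rondi, \emph{Discretization and regularization for the reconstruction of inhomogeneities by scattering measurements}, preprint arXiv:2602.19970 (2026).
\bibitem{EG} A.~Ern and J.-L.~Guermond, \emph{Mollification in strongly Lipschitz domains with application to continuous and discrete de Rham complexes}, Comput. Methods Appl. Math. \textbf{16} (2016) 51--75.
\bibitem{FeR} A.~Felisi and L.~Rondi, \emph{Full discretization and regularization for the Calder\'on problem}, J. Differential Equations \textbf{410} (2024) 513--577.
\bibitem{Fil} N.~Filonov, \emph{Second-order elliptic equation of divergence form having a compactly supported solution}, J. Math. Sci. \textbf{106} (2001) 3078--3086.
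\bibitem{LSW} D.~Lafontaine, E.~A.~Spence and J.~Wunsch, \emph{For most frequencies, strong trapping has a weak effect in frequency-domain scattering}, Comm. Pure Appl. Math. \textbf{74} (2021) 2025--2063.
\bibitem{Loo} L.~H.~Loomis, \emph{A note on the Hilbert transform}, Bull. Amer. Math. Soc. \textbf{52} (1946) 1082--1086.
\bibitem{McL} W.~McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, Cambridge, 2000.
\bibitem{Mey} N.~G.~Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{17} (1963) 189--206.
\bibitem{NS} A.~Neubauer and O.~Scherzer, \emph{Finite-dimensional approximation of Tikhonov regularized solutions of non-linear ill-posed problems}, Numer. Funct. Anal. Optim. \textbf{11} (1990) 85--99.
\bibitem{PRS} C.~P\"oschl, E.~Resmerita and O.~Scherzer, \emph{Discretization of variational regularization in Banach spaces}, Inverse Problems \textbf{26} (2010) 105017.
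\bibitem{R08} L.~Rondi, \emph{On the regularization of the inverse conductivity problem with discontinuous conductivities}, Inverse Probl. Imaging \textbf{2} (2008) 397--409.
\bibitem{R16} L.~Rondi, \emph{Discrete approximation and regularisation for the inverse conductivity problem}, Rend. Istit. Mat. Univ. Trieste \textbf{48} (2016) 315--352.
\bibitem{Ste} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, Princeton, 1970.
\end{thebibliography}
\end{document}
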